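\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Uopt}{U_{\mathrm{opt}}}

\begin{document}
\title{Socially Optimal Equilibria in Search Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bavly, Heller, and Schreiber showed that a search game with asymmetric information has a first-best pure equilibrium whenever its payoffs are ordinally consistent and solitary-search dominant. We give a short, self-contained proof of this theorem in full generality. Each player responds to a forecast of how crowded each location will be, and the forecasts rise like prices in an auction. No improvement path is constructed. We also give a direct proof of their bounds on the first-best payoff.
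\end{abstract}

\section{Introduction}

We revisit a class of interactions in which several agents look for the same prize, each knowing something different about where it is. An agent picks a limited number of locations, pays a convex cost, and earns less from a discovery if others make it too. Society cares about the discovery, but not about who makes it or how many do. The question is whether self-interested agents can divide the locations as well as a planner who faces the same informational constraints.

\citet{BHS} (henceforth, BHS) introduced these games, and their main theorem answers the question positively under two conditions. The first, ordinal consistency, says that a player and society never rank two locations in opposite ways, among those she considers possible. The second, solitary-search dominance, says that having any such location to herself is at least as good as sharing one or leaving capacity idle.

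Almost all the work in their proof goes into showing that search games are weakly acyclic, i.e., that some sequence of profitable deviations leads from any profile to an equilibrium. They split each player into one agent per signal and unit of capacity, show that it suffices to consider deviations of single agents, and argue by induction on the agents. Each inductive step inserts a dummy player and runs two phases of deviations, each with its own invariants.

The closest results concern congestion games with player-specific payoffs. Pure equilibria exist when each player chooses a single resource \citep{Mil}, a base of a matroid \citep{ARV}, or a base of an integral polymatroid \citep{HKP14,HKP18}. These proofs add one player or one unit of demand at a time, follow the resulting chain of deviations, and show that the chain ends. Adapting them to search games would retain both the induction and the analysis of chains.

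Our main contribution is a proof of the BHS theorem that needs neither. Each player holds a forecast of the number of searchers in each location, and searches where the forecast makes it most profitable. Whenever the lowest forecast about a location is below the actual number of searchers, we raise that forecast by one. Forecasts never fall, so the process stops, and at that point each forecast equals the actual number or exceeds it by one. The key observation is that this already gives an exact equilibrium: a player can only undervalue the locations that she has chosen, and can only overvalue those that she would have to join. If we start from a suitable first-best profile, every location searched in that profile is still searched in the end.

The device of rising personalized prices, and its reliance on substitutability, come from the salary-adjustment processes of \citet{CK} and \citet{KC}.\footnote{Auctions also replace augmenting paths in matroid intersection; see \citet{HK} and the references there.} Profiles from which nobody wishes to drop or switch a resource serve as a step toward equilibrium in \citet{PPT}. We apply the two payoff conditions to a single move in the same way as BHS. What we add is the use of congestion forecasts as prices, together with the rule that keeps them within one unit of each other. We are not aware of an earlier proof along these lines.

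BHS also derive lower bounds for the first-best payoff from the max-flow min-cut and Birkhoff--von Neumann theorems. For completeness, we obtain these bounds from one classical alternating-path argument. None of our proofs relies on an outside result.

\paragraph{Structure}
Section \ref{sec:model} recalls the model. Section \ref{sec:eq} contains the entire proof of the main theorem. Section \ref{sec:payoff} states the bounds on the first-best payoff, which are proved in the appendix. Section \ref{sec:conc} concludes.

\section{Model}\label{sec:model}

The model is that of BHS, in slightly condensed notation.

\paragraph{Setup}
The players are $N=\{1,\dots,n\}$. A prize is placed in a finite set $\Omega$ of locations according to a prior $\mu$. Player $i$ has a partition $\Pi_i$ of $\Omega$ into \emph{cells} of positive probability, and $\pi_i(\omega)$ is her cell containing $\omega$. She learns which cell holds the prize, and then searches at most $K_i\geq1$ of its locations. We identify a (pure) \emph{strategy} with the union of her choices over all cells. Thus, a strategy is a set $s_i\subseteq\Omega$ such that $|s_i\cap\pi|\leq K_i$ for all $\pi\in\Pi_i$. Under a profile $s$, the number of searchers of $\omega$ is $m_s(\omega)=|\{i:\omega\in s_i\}|$.

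\paragraph{Costs and Rewards}
Searching $k$ locations costs player $i$ the amount $c_i(k)\geq0$, where $c_i(0)=0$. Costs are convex: the marginal cost
\[
d_i(k)=c_i(k)-c_i(k-1),\qquad 1\leq k\leq K_i,
\]
is weakly increasing in $k$. If player $i$ is one of $m$ players who find the prize in $\omega$, she receives $v_i^m(\omega)\geq0$, which is weakly decreasing in $m$. Her expected reward from searching $\omega$, given her information, is therefore
\[
r_i(\omega,m)=\mu(\omega\mid\pi_i(\omega))\cdot v_i^m(\omega),
\]
and it too is weakly decreasing in $m$.

\paragraph{Private Payoffs and Equilibrium}
The expected payoff of player $i$ is
\[
u_i(s)=\sum_{\pi\in\Pi_i}\mu(\pi)\Big[\sum_{\omega\in s_i\cap\pi}r_i(\omega,m_s(\omega))-c_i(|s_i\cap\pi|)\Big].
\]
A profile $s$ is a (pure) \emph{equilibrium} if $u_i(s)\geq u_i(t,s_{-i})$ for each player $i$ and each of her strategies $t$.

\paragraph{Social Payoff}
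A discovery in $\omega$ is worth $v_{\mathfrak s}(\omega)\geq0$ to society. With $w(\omega)=\mu(\omega)v_{\mathfrak s}(\omega)$, the social payoff is
\[
U(s)=\sum_{\omega:\,m_s(\omega)\geq1}w(\omega).
\]
Its maximum over all profiles is denoted by $\Uopt$, and the maximizers are called \emph{socially optimal}. A profile is \emph{duplication-free} if $m_s(\omega)\leq1$ for all $\omega$. Some socially optimal profile is duplication-free, because removing all but one of the searchers of a location does not change $U$.

\section{Socially Optimal Equilibrium}\label{sec:eq}

We first show that certain profiles can be turned into equilibria without reducing the number of searchers anywhere. We then find such a profile that is socially optimal.

\subsection{Settled Profiles Lead to Equilibria}

A profile is settled if nobody gains by replacing or dropping one of her locations. Players may still wish to add locations.

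\begin{defn}
A profile $s$ is \emph{settled} if for every player $i$, cell $\pi\in\Pi_i$, and location $\omega\in s_i\cap\pi$,
\begin{align}
r_i(\omega,m_s(\omega))&\geq r_i(\omega',m_s(\omega')+1)\quad\text{for all }\omega'\in\pi\setminus s_i,\label{eq:switch}\\
r_i(\omega,m_s(\omega))&\geq d_i(|s_i\cap\pi|).\label{eq:drop}
\end{align}
\end{defn}

\begin{prop}\label{prop:settled}
For every settled profile $s$ of a search game, there is a pure equilibrium $s^*$ with $m_{s^*}(\omega)\geq m_s(\omega)$ for all $\omega$.
\end{prop}

A \emph{forecast} of player $i$ is a function $p_i:\Omega\to\{1,\dots,n\}$. We read $p_i(\omega)$ as the number of searchers, herself included, that she expects if she searches $\omega$. Under this forecast a strategy $t$ is worth
\[
V_i(t,p_i)=\sum_{\pi\in\Pi_i}\mu(\pi)\Big[\sum_{\omega\in t\cap\pi}r_i(\omega,p_i(\omega))-c_i(|t\cap\pi|)\Big].
\]
The \emph{correct} forecast at a profile $s$, denoted by $p_i^s$, equals $m_s$ on $s_i$ and $m_s+1$ outside $s_i$. Thus $u_i(t,s_{-i})=V_i(t,p_i^s)$ for every $t$.

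\begin{proof}[Proof of Proposition \ref{prop:settled}]
\emph{Step 1: Demand.} For each player $i$, fix a tie-breaking order on $\Omega$ in which the members of $s_i$ come first. Given $p_i$, list the locations of each of her cells in decreasing order of $r_i(\omega,p_i(\omega))$, using the fixed order for ties. Let $x_1\geq x_2\geq\cdots$ be the listed rewards in a cell, and select the $k$-th location iff $k\leq K_i$ and $x_k\geq d_i(k)$. The selected locations form a strategy $D_i(p_i)$ with three properties.
\begin{enumerate}
\item[(a)] \emph{$D_i(p_i)$ maximizes $V_i(\cdot,p_i)$.} Any $\ell\leq K_i$ locations of a cell yield at most $\sum_{k\leq\ell}(x_k-d_i(k))$, with equality for the first $\ell$. The terms $x_k-d_i(k)$ weakly decrease, and the rule collects exactly the nonnegative ones.
\item[(b)] \emph{Raising $p_i(\omega)$ removes no location other than $\omega$ from $D_i(p_i)$.} Every other location keeps its reward and can only move forward in its list, where the marginal cost is weakly lower.
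\item[(c)] \emph{$D_i(p_i^s)$ contains $s_i$.} By \eqref{eq:switch} and the tie-breaking order, the members of $s_i\cap\pi$ head the list of $\pi$. By \eqref{eq:drop} and convexity, all of them are selected.
\end{enumerate}

\emph{Step 2: Raising the forecasts.} For $p=(p_i)_{i\in N}$, let $D(p)=(D_i(p_i))_{i\in N}$. Call $p$ \emph{admissible} if for each location $\omega$ there is an integer $q$ such that
\begin{equation}\label{eq:adm}
m_s(\omega)\leq q\leq m_{D(p)}(\omega)\qquad\text{and}\qquad p_j(\omega)\in\{q,q+1\}\ \text{ for all }j\in N.
\end{equation}
By (c), $(p_i^s)_{i\in N}$ is admissible, with $q=m_s(\omega)$. Choose an admissible $p$ that maximizes $\sum_{j,\omega}p_j(\omega)$, and put $s^*=D(p)$ and $m=m_{s^*}$. Then $m\geq m_s$, and we claim that
\begin{equation}\label{eq:sandwich}
m(\omega)\leq p_j(\omega)\leq m(\omega)+1\qquad\text{for all }j\text{ and }\omega.
\end{equation}
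The upper bound follows from \eqref{eq:adm}. Suppose that the lower bound fails at $\omega$, so that $q'=\min_jp_j(\omega)<m(\omega)\leq n$. Take one player whose forecast at $\omega$ is $q'$, and raise it to $q'+1$. By (b), no other location loses a searcher, so \eqref{eq:adm} continues to hold outside $\omega$. At $\omega$ it holds with $q'$ in place of $q$. Indeed, $q'\geq q\geq m_s(\omega)$; at least $m(\omega)-1\geq q'$ searchers remain; and all forecasts lie in $\{q',q'+1\}$, since they were within one of their minimum $q'$. This contradicts the choice of $p$, and proves \eqref{eq:sandwich}.

\medskip
\emph{Step 3: Equilibrium.} The correct forecast $p_i^{s^*}$ equals $m$ on $s_i^*$ and $m+1$ elsewhere. By \eqref{eq:sandwich}, replacing $p_i$ with $p_i^{s^*}$ weakly raises the reward of each location in $s_i^*$, and weakly lowers the reward of every other location. When $s_i^*$ is compared with a strategy $t$, the rewards of their common locations cancel. Hence
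\[
u_i(s^*)-u_i(t,s_{-i}^*)\geq V_i(s_i^*,p_i)-V_i(t,p_i)\geq0,
\]
where the last inequality is (a).
\end{proof}

The profile in which nobody searches is vacuously settled, so we recover Corollary 1 of BHS.

\begin{cor}
A pure equilibrium exists in every search game.
\end{cor}

\subsection{Existence of a Socially Optimal Equilibrium}

We now state the two conditions of BHS. They compare locations in the same cell, so it makes no difference whether the private rewards being compared are weighted by prior or by posterior probabilities.

\paragraph{Ordinal Consistency}
The first condition rules out a strict disagreement between a lone searcher and society.

\begin{defn}
Payoffs are \emph{ordinally consistent} if, whenever $\omega$ and $\omega'$ share a cell of player $i$,
\[
r_i(\omega,1)<r_i(\omega',1)\ \Longrightarrow\ w(\omega)\leq w(\omega').
\]
\end{defn}

\paragraph{Solitary-Search Dominance}
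The second condition compares searching alone with sharing and with idleness.

\begin{defn}
Payoffs are \emph{solitary-search dominant} if, whenever $\omega$ and $\omega'$ share a cell of player $i$,
\[
r_i(\omega,1)\geq r_i(\omega',2)\qquad\text{and}\qquad r_i(\omega,1)\geq d_i(K_i).
\]
\end{defn}

\begin{thm}[BHS, Theorem 1]\label{thm:main}
If the payoffs of a search game are ordinally consistent and solitary-search dominant, then some pure equilibrium attains $\Uopt$.
\end{thm}

\begin{proof}
Among the duplication-free socially optimal profiles, choose $s$ to maximize $\sum_i\sum_{\omega\in s_i}r_i(\omega,1)$. We check that $s$ is settled. Let $\pi\in\Pi_i$ and $\omega\in s_i\cap\pi$, so that $m_s(\omega)=1$. Inequality \eqref{eq:drop} holds because $r_i(\omega,1)\geq d_i(K_i)\geq d_i(|s_i\cap\pi|)$.

Next, let $\omega'\in\pi\setminus s_i$. If $m_s(\omega')=1$, then \eqref{eq:switch} is part of solitary-search dominance. If $m_s(\omega')=0$ and \eqref{eq:switch} fails, then $r_i(\omega,1)<r_i(\omega',1)$, and ordinal consistency gives $w(\omega)\leq w(\omega')$. Moving player $i$ from $\omega$ to $\omega'$ then yields a duplication-free socially optimal profile with a larger sum, a contradiction.

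By Proposition \ref{prop:settled}, there is an equilibrium $s^*$ that searches every location searched under $s$. Since $w\geq0$, we have $U(s^*)\geq U(s)=\Uopt$.
\end{proof}

The following example traces the forecasts as they rise.

\begin{example}
Four uninformed players, each with capacity one and no costs, search two equally likely locations $a$ and $b$. Let $v_i^m\equiv1/m$ and $v_{\mathfrak s}\equiv1$. The profile $s=(\{a\},\{b\},\emptyset,\emptyset)$ is settled and socially optimal. Player 2 breaks ties in favor of $b$, and the others in favor of $a$.

The initial forecasts are $(1,2,2,2)$ at $a$ and $(2,1,2,2)$ at $b$, so Players 1, 3, and 4 demand $a$. We raise $p_1(a)$ to 2, and Player 1 stays. We raise $p_3(a)$ to 3, and Player 3 moves to $b$. Finally, we raise $p_2(b)$ to 2, and Player 2 stays. Each location now has two searchers, and \eqref{eq:sandwich} holds. Player 4 forecasts 2 at $b$, whereas the correct number is 3, but correcting her would only strengthen her preference for $a$.
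\end{example}

\begin{rem}
The proof also covers the two extensions in Remark 1 of BHS. With heterogeneous priors, define $r_i$, $u_i$, and $V_i$ using player $i$'s own prior. If player $i$ is confined to a set $\Omega_i\subseteq\Omega$, use only locations of $\Omega_i$ in her lists and in \eqref{eq:switch}.
\end{rem}

\section{Socially Optimal Payoff}\label{sec:payoff}

We turn to the size of the payoff attained in Theorem \ref{thm:main}. For $W\subseteq\Omega$, the total capacity of the cells that meet $W$ is
\[
\kappa(W)=\sum_{i\in N}K_i\cdot|\{\pi\in\Pi_i:\pi\cap W\neq\emptyset\}|.
\]
For a function $f$ on $\Omega$, we write $f(W)=\sum_{\omega\in W}f(\omega)$.

\begin{defn}
A function $f:\Omega\to[0,1]$ is a \emph{compatible outcome} if $f(W)\leq\kappa(W)$ for all $W\subseteq\Omega$.
\end{defn}

\begin{defn}
A \emph{fractional allocation} $\alpha$ consists of functions $\alpha_i:\Omega\to[0,\infty)$ with $\alpha_i(\pi)\leq K_i$ for all $i\in N$ and $\pi\in\Pi_i$. It \emph{generates} the outcome $f_\alpha(\omega)=\min\{1,\sum_i\alpha_i(\omega)\}$.
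\end{defn}

\begin{thm}[BHS, Theorem 2 and Corollary 3]\label{thm:bounds}
In every search game, if $f$ is compatible or is generated by a fractional allocation, then
\[
\Uopt\geq\sum_{\omega\in\Omega}f(\omega)w(\omega).
\]
Each of the two classes contains an outcome for which equality holds.
\end{thm}

The idea, carried out in the appendix, is as follows. If an optimal profile leaves a valuable location unsearched, then every cell from which a searcher could be shifted toward it must already be spending its whole capacity on locations that are at least as valuable. No compatible outcome can do better with that capacity.

\section{Conclusion}\label{sec:conc}

The existence of a first-best equilibrium rests on two separate facts. The payoff conditions make some first-best profile settled, and they play no other role. Substitutability between locations then allows forecasts to rise to an equilibrium without leaving any of that profile's locations unsearched. The second part is constructive: starting from the correct forecasts at a settled profile, the raise in Step 2 can be made at most $n(n-1)|\Omega|$ times.

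The changes in demand along the way need not be profitable deviations in the actual game. Our argument therefore does not reprove weak acyclicity, which is a separate result of BHS. It shows that their main theorem does not depend on it.

\appendix
\section*{Appendix: Proof of Theorem \ref{thm:bounds}}

The proof combines the alternating paths of bipartite matching (see, e.g., \citealp{Sch}) with the level-set comparison familiar from the greedy algorithm \citep{Edm}.

Let $s$ be duplication-free and socially optimal, and let $C=\bigcup_is_i$. Every generated outcome is compatible, because $f_\alpha(W)\leq\sum_i\alpha_i(W)\leq\kappa(W)$. The allocation $\alpha_i=\mathbf 1_{s_i}$ generates $\mathbf 1_C$, which attains equality. It remains to prove the inequality for a compatible $f$.

Fix $\tau>0$, and let $H_\tau=\{\omega:w(\omega)\geq\tau\}$. Draw an arrow $\omega\to\omega'$ whenever $\omega'\in s_i\cap\pi_i(\omega)$ for some $i$. Let $W$ consist of $H_\tau\setminus C$ and all locations reachable from it along arrows.

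Take $\omega\in W$ and a path $\omega_0\to\cdots\to\omega_k=\omega$ of distinct locations, with $\omega_0\in H_\tau\setminus C$ and $k\geq0$. For $\ell=1,\dots,k$ in turn, move the unique searcher of $\omega_\ell$ to the vacant location $\omega_{\ell-1}$, which lies in the same cell of hers. This preserves each player's number of searches in each of her cells, leaves $\omega$ vacant, and yields the social payoff $\Uopt+w(\omega_0)-w(\omega)$. Optimality has two consequences.
\begin{enumerate}
\item We have $w(\omega)\geq w(\omega_0)\geq\tau$. Thus $W\subseteq H_\tau$.
\item We have $|s_j\cap\pi_j(\omega)|=K_j$ for every player $j$. Otherwise she could add $\omega$ after the moves, raising the social payoff to $\Uopt+w(\omega_0)$.
\end{enumerate}
So each cell of a player $j$ that meets $W$ contains $K_j$ members of $s_j$, and these belong to $W$ by the definition of the arrows. As $s$ is duplication-free, $\kappa(W)\leq|W\cap C|$. Since $W\subseteq H_\tau$, $H_\tau\setminus W\subseteq C$, and $f\leq1$, we obtain
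\[
f(H_\tau)=f(W)+f(H_\tau\setminus W)\leq|W\cap C|+|H_\tau\setminus W|=|H_\tau\cap C|.
\]
Integrating over $\tau$ gives
\[
\sum_{\omega\in\Omega}f(\omega)w(\omega)=\int_0^\infty f(H_\tau)\,d\tau\leq\int_0^\infty|H_\tau\cap C|\,d\tau=\sum_{\omega\in C}w(\omega)=\Uopt,
\]
as required.\qed

\end{document}
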